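\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\mathcal L}
\newcommand{\grad}{\nabla}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title[Convex solutions of a fractional Bernoulli problem]{Convex solutions of the interior Bernoulli problem for spectral fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the interior Bernoulli free boundary problem for the spectral fractional Laplacian $(-\Delta_D)^s$ on bounded convex domains, when $0<s\le1/2$. Solutions exist precisely when the prescribed slope is at least a constant $\Lambda(D)$. The largest solution is convex, and at the threshold it is the only solution. The quantity $\Lambda^{-1/s}$ obeys a Brunn--Minkowski inequality, with equality only for homothetic domains. These results extend work of Jarohs, Kulczycki and Salani on $s=1/2$ and answer a question of theirs in that case. The range $1/2<s<1$ remains open.
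\end{abstract}

\maketitle

\section{\bf Introduction and main results}\label{sec:intro}

Does a convex container produce a convex free boundary? For the interior Bernoulli problem of the Laplacian it does \cite{HS00}. Jarohs, Kulczycki and Salani \cite{JKS22} took up the question for the spectral half Laplacian and left the other orders open. This paper treats every order $0<s\le1/2$. It also proves uniqueness at the existence threshold, and a Brunn--Minkowski inequality for that threshold with its equality cases. The method comes from the work of Clark and Laugesen on Riesz capacity \cite{CL26}.

\subsection*{The Bernoulli problem}

Throughout, $n\ge2$ and $0<s\le1/2$. A \emph{convex domain} is a nonempty bounded open convex set $D\subset\R^n$, and a \emph{convex body} is a compact convex set with nonempty interior. The operator $(-\Delta_D)^s$ is the spectral power of the Dirichlet Laplacian on $D$.

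Call a nonempty compact set $K$ \emph{thick} if it has positive lower Lebesgue density at each of its points. Convex bodies are thick, as are closures of bounded open sets with $C^1$ boundary. A thick set $K\subset D$ has a continuous equilibrium potential $u_K$, recalled in Section~\ref{sec:extension}, which satisfies
\[
 (-\Delta_D)^su_K=0\ \text{ in }D\setminus K,\qquad
 u_K=1\ \text{ on }K,\qquad u_K=0\ \text{ on }\partial D .
\]
A \emph{solution of the Bernoulli problem} with slope $\lambda>0$ is a compact set $K\subset D$, the closure of a nonempty open set with $C^1$ boundary, such that
\begin{equation}\label{eq:bernoulli}
 \lim_{r\downarrow0}\frac{1-u_K(z+r\nu)}{r^s}=\lambda
 \qquad\text{for every }z\in\partial K .
\end{equation}
Here $\nu$ is the outer unit normal at $z$. A solution is not assumed to be convex or connected. When $s=1/2$ this is \cite[Problem 1.3]{JKS22}.

\begin{theorem}[Existence, convexity and uniqueness at the threshold]\label{thm:existence}
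For each convex domain $D$ there is a number $\Lambda(D)\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] A solution with slope $\lambda$ exists if and only if $\lambda\ge\Lambda(D)$.
\item[(b)] For each $\lambda\ge\Lambda(D)$ there is a convex solution $K_\lambda$ that contains every solution with slope $\lambda$.
\item[(c)] When $\lambda=\Lambda(D)$, the set $K_\lambda$ is the only solution.
\end{enumerate}
\end{theorem}

\subsection*{Brunn--Minkowski and equality}

The \emph{Bernoulli constant} $\Lambda$ is invariant under rigid motions and satisfies $\Lambda(rD)=r^{-s}\Lambda(D)$. Thus $\Lambda^{-1/s}$ scales like a length.

\begin{theorem}[Brunn--Minkowski for the Bernoulli constant]\label{thm:BM}
If $D_0,D_1$ are convex domains, then
\begin{equation}\label{eq:BM}
 \Lambda(D_0+D_1)^{-1/s}\ge\Lambda(D_0)^{-1/s}+\Lambda(D_1)^{-1/s}.
\end{equation}
Equality holds if and only if $D_1=cD_0+b$ for some $c>0$ and $b\in\R^n$.
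\end{theorem}

\begin{corollary}[Bernoulli constant and mean width]\label{cor:width}
Among convex domains of given mean width, balls are the only minimizers of $\Lambda$.
\end{corollary}

\subsection*{Distance to the wall}

Put
\[
 c_s=\frac{2^s\,\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)} .
\]

\begin{theorem}[Sharp gap]\label{thm:gap}
For every convex domain $D$ and every $\lambda\ge\Lambda(D)$,
\[
 \dist(K_\lambda,\partial D)\ge(c_s/\lambda)^{1/s}.
\]
The ratio of the two sides tends to $1$ as $\lambda\to\infty$.
\end{theorem}

For $s=1/2$, it is asked in \cite[Section 1]{JKS22} whether some solution violates the global bound
\begin{equation}\label{eq:global}
 1-u_K(x)\le\lambda\dist(x,K)^{1/2},\qquad x\in D .
\end{equation}
The answer is yes, in every convex domain. Indeed \eqref{eq:global} forces $\dist(K,\partial D)\ge\lambda^{-2}$, whereas Theorem~\ref{thm:gap} gives $\lambda^2\dist(K_\lambda,\partial D)\to8/\pi^2<1$.

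\subsection*{Orders above one half}

The original question concerns all $0<s<1$, and we do not settle the upper half of that range.

\begin{conjecture}[Orders above one half]\label{conj}
Theorems~\ref{thm:existence} and~\ref{thm:BM} hold for $1/2<s<1$.
\end{conjecture}

The obstacle is a single sign, identified at the end of Section~\ref{sec:convolution}.

\subsection*{Structure of the paper}

Section~\ref{sec:literature} discusses earlier work. Section~\ref{sec:extension} extends the potentials to a cylinder and constructs barriers, and Section~\ref{sec:convolution} compares potentials under Minkowski addition. Section~\ref{sec:existence} proves Theorem~\ref{thm:existence}(a),(b) and Theorem~\ref{thm:gap}. The remaining statements are proved in Section~\ref{sec:equality}.

\section{\bf Earlier work on Bernoulli problems and convexity}\label{sec:literature}

\subsection*{The classical problem}

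The method of subsolutions goes back to Beurling \cite{Be57}. Henrot--Shahgholian \cite{HS00} used it to construct convex solutions of the interior problem for the $p$-Laplacian. Cardaliaguet--Tahraoui \cite{CT02} proved uniqueness at the threshold for the Laplacian, and Bianchini--Salani \cite{BS09} proved a Brunn--Minkowski inequality for the Bernoulli constant. Our theorems are nonlocal counterparts of these results. The plan of enlarging a subsolution and then taking its convex hull is modeled on \cite{HS00}.

\subsection*{Fractional problems}

Caffarelli--Roquejoffre--Sire \cite{CRS10} introduced the fractional Bernoulli condition. The closest predecessor of this paper is Jarohs--Kulczycki--Salani \cite{JKS22}. For $s=1/2$, their subsolutions are the sets satisfying \eqref{eq:global}. Their theorems give a convex solution whenever this class is nonempty, and the Brunn--Minkowski inequality and mean width bound for the least such $\lambda$. They remark that they do not know how to extend their argument to other spectral powers.

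Theorem~\ref{thm:gap} shows that $K_\lambda$ lies outside their class when $\lambda$ is large. We therefore impose the slope condition only infinitesimally, and our proofs do not use their results. At $s=1/2$, the necessity of the threshold for arbitrary solutions, the largest solution, uniqueness and the equality cases go beyond \cite{JKS22}. For $s<1/2$ we know of no earlier versions of our theorems.

Other recent convexity results concern the Robin function of the spectral fractional Laplacian \cite{LW26} and the torsion function of the restricted one \cite{LSZ26}. Neither involves a free boundary.

\subsection*{Minkowski addition of level sets}

Comparison by Minkowski addition of level sets is due to Gabriel \cite{G55} and Borell \cite{B83}. It was developed further by Colesanti--Salani \cite{CS03} and, for general compact sets, by Akman \cite{A26}. Novaga--Ruffini \cite{NR15} combined it with harmonic extension.

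Clark--Laugesen \cite[Section 4]{CL26} discovered that the comparison survives the singular drift in the Caffarelli--Silvestre extension \cite{CS07}, thanks to the Cauchy--Schwarz inequality. Section~\ref{sec:convolution} carries their argument over to a cylinder. They extract capacity from the comparison at infinity, while we extract the slope at the edge of the set.

\section{\bf Extended potentials and barriers}\label{sec:extension}

Write $X=(x,t)\in\R^{n+1}$ and $\widehat K=K\times\{0\}$, and identify $z\in\R^n$ with $(z,0)$. Open balls in $\R^{n+1}$ are denoted $B_r(X)$, or $B_r$ if centered at the origin. Put
\[
 \La=\Delta_{x,t}+\frac at\,\partial_t,\qquad a=1-2s\in[0,1).
\]
Let $O\subset\R^{n+1}$ be open and symmetric about $t=0$. A function on $O$ is \emph{$\La$-harmonic} if it is smooth, even in $t$ and annihilated by $\La$ for $t\ne0$. A continuous even function $v$ is \emph{$\La$-subharmonic} if
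\begin{enumerate}
\item[(i)] $\La\phi(X)\ge0$ whenever a $C^2$ function $\phi$ touches $v$ from above at a point $X\in O$ with $t\ne0$, and
\item[(ii)] $\limsup_{t\to0}|t|^{-2s}\bigl(v(x,t)-v(x,0)\bigr)\ge0$ at every $(x,0)\in O$.
\end{enumerate}
It is \emph{$\La$-superharmonic} if $-v$ is $\La$-subharmonic. Adding an $\La$-harmonic function preserves both notions.

In $\{t>0\}$ the operator is elliptic with analytic coefficients. There we use the strong maximum principle for viscosity subsolutions, Harnack's inequality and analyticity of solutions.

\subsection*{Barriers}

For $z\in\R^n$ and a unit vector $\nu$, put $y=(x-z)\cdot\nu$ and
\[
 h_{z,\nu}=\Bigl(\frac{y+\sqrt{y^2+t^2}}2\Bigr)^{\!s},\qquad
 S_{z,\nu}=\{t=0,\ y\le0\}.
\]
In the conformal coordinates $y+i|t|=(\xi+i\zeta)^2$ we have $h_{z,\nu}=\xi^{2s}$ and $|t|=2\xi\zeta$. Hence $h_{z,\nu}$ is $\La$-harmonic off $S_{z,\nu}$. It vanishes on $S_{z,\nu}$, and $h_{z,\nu}(z+r\nu)=r^s$. By the \emph{slope} of a barrier at $z$ we mean the limit of $r^{-s}$ times its value at $z+r\nu$.

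Three further barriers come from the elliptic coordinates
\[
 y+i|t|=\ell\cosh(\alpha+i\beta),\qquad \alpha\ge0,\quad 0\le\beta\le\pi,
\]
for various choices of $y$ and $\ell$. These coordinates are conformal, and the weights $|t|^a$ and $y^{n-1}|t|^a$ each factor into a function of $\alpha$ times a function of $\beta$. Thus each function below is $\La$-harmonic off its zero set.

\smallskip\noindent\emph{Ball.} For a closed ball $C\subset\R^n$ with center $x_0$ and radius $R$, take $y=|x-x_0|$ and $\ell=R$, and put
\[
 \Psi_C=2s(R/2)^s\int_0^\alpha(\sinh\theta)^{-a}(\cosh\theta)^{1-n}\dd\theta .
\]
It vanishes exactly on $\widehat C$ and has slope $1$ on $\partial C$. Suppose $R\to\infty$ while a point of $\partial C$ with outer normal $\nu$ tends to $z$. Then $\frac R2(\alpha+i\beta)^2\to(x-z)\cdot\nu+i|t|$, and so $\Psi_C\to h_{z,\nu}$ locally uniformly.

\smallskip\noindent\emph{Strip.} Take $y=x_1$ and put
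\[
 \Theta=\int_0^\alpha(\sinh\theta)^{-a}\dd\theta .
\]
It vanishes on $\{t=0,\ |x_1|\le\ell\}$ and has slope $(2/\ell)^s/(2s)$ at the edges.

\smallskip\noindent\emph{Wall.} Take $y=\delta-(x-z)\cdot\nu\ge0$ and $\ell=\delta$, and put
\[
 \Phi=\int_0^\beta(\sin\theta)^{-a}\dd\theta\Big/\int_0^{\pi/2}(\sin\theta)^{-a}\dd\theta .
\]
It vanishes on $S_{z,\nu}$, equals $1$ on the wall $y=0$ and decreases in $y$. It tends to $1$ as $|t|\to\infty$ with $y$ bounded. At $z+r\nu$ we have $\cos\beta=1-r/\delta$, and so the slope of $\Phi$ is $c_s\delta^{-s}$.

\subsection*{Maximum principle and a boundary estimate}

Let $\eta=(8n)^{-1/2}$ and $Q=\{|x|<1,\ |t|<\eta\}$. The quadratic barrier in part (b) below is a familiar device from the thin obstacle problem; see \cite{CSS08}.

\begin{lemma}[Comparison]\label{lem:max}
\textup{(a)} If $v$ is $\La$-subharmonic in $O$, and $\limsup v\le0$ at $\partial O$ and at infinity, then $v\le0$.

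\textup{(b)} Let $v\ge0$ be continuous on $\overline Q$ and $\La$-superharmonic in $Q\setminus S_{0,\nu}$. If $v\ge m$ where $|t|=\eta$, then $v\ge(m/16)\,h_{0,\nu}$ in $B_\eta$.
\end{lemma}

\begin{proof}
(a) Otherwise $\{v>c\}$ is a nonempty relatively compact subset of $O$ for some $c>0$. For small $\varepsilon>0$, the function $v+\varepsilon(|x|^2+|t|^{2s})$ then has a local maximum in that set. Condition (ii) excludes $t=0$. Condition (i) excludes $t\neq0$, because $\La(|x|^2+|t|^{2s})=2n$.

(b) Fix $|x_0|\le1/2$. The function $q=|x-x_0|^2-nt^2/(1+a)$ is $\La$-harmonic. On the cylinder $Z=\{|x-x_0|<1/2,\ |t|<\eta\}$ we have $h_{0,\nu}\le2$. Also $q\ge1/8$ on the side of $Z$, $q\ge-1/8$ on its ends, and $q\ge0$ on $S_{0,\nu}$. Hence $v+mq-(m/16)h_{0,\nu}$ is nonnegative on $\partial(Z\setminus S_{0,\nu})$, and so throughout $Z$ by (a). Now take $x=x_0$, where $q\le0$.
\end{proof}

\subsection*{The extension}

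Let $p_\tau(x,y)$ be the Dirichlet heat kernel of $D$. The quadratic form of $(-\Delta_D)^s$ is a regular transient Dirichlet form, with Green function
\[
 G(x,y)=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}p_\tau(x,y)\dd\tau;
\]
see \cite{SV03}. Hence each compact $K\subset D$ carries a finite positive measure $\sigma$ whose Green potential is at most $1$ almost everywhere in $D$ and equals $1$ almost everywhere on $K$ \cite[Sections 2.1 and 2.2]{FOT11}. This potential is $u_K$, and $(-\Delta_D)^su_K=\sigma$. Following Stinga--Torrea \cite{ST10}, extend it by
\begin{equation}\label{eq:extension}
 U_{K,D}(x,t)=\frac1{\Gamma(s)}\int_K\int_0^\infty\tau^{s-1}e^{-t^2/4\tau}p_\tau(x,y)\dd\tau\dd\sigma(y)
\end{equation}
for $x\in D$, and by zero for $x\notin D$. We write $U_K$ when $D$ is understood, and put $W_K=1-U_K$.

\begin{lemma}[Potentials of thick sets]\label{lem:potential}
Let $K\subset D$ be thick. Then $U=U_K$ is continuous on $\R^{n+1}$, tends to zero at infinity and equals $1$ on $\widehat K$. In $(D\times\R)\setminus\widehat K$ it is $\La$-harmonic, with $0<U<1$ and
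\begin{equation}\label{eq:signs}
 U_t<0\quad\text{when }t>0,\qquad \Delta_xU>0\quad\text{when }t=0 .
\end{equation}
\end{lemma}

\begin{proof}
The free heat kernel dominates $p_\tau$, and so $U\le C|t|^{2s-n}$. Since $D$ is convex, $p_\tau(x,y)\to0$ as $x\to\partial D$. Dominated convergence gives continuity at $\partial D\times\R$. Lower semicontinuity gives $U(x,t)\le U(x,0)\le1$ everywhere.

To see that $U=1$ at each $x\in K$, we average as in \cite[Section 3]{CL26}. The Green function differs from a positive multiple of $|x-y|^{2s-n}$ by a function continuous on $D\times D$. For small $r$, thickness bounds the average of $|x'-y|^{2s-n}$ over $\{x'\in K:|x'-x|<r\}$ by $C|x-y|^{2s-n}$. This bound is $\sigma$-integrable because $u_K(x)\le1$. Thus the averages of $u_K$, which equal $1$, converge to $u_K(x)$. Lower semicontinuity and $U\le1$ now give continuity at $\widehat K$.

Away from $\widehat K$ we may differentiate under the integral, and $U$ is a smooth function of $(x,t^2)$. The integrand $k=\tau^{s-1}e^{-t^2/4\tau}p_\tau$ satisfies $\La k=\partial_\tau k$ and vanishes at $\tau=0$ and $\tau=\infty$. Hence $\La U=0$. Formula \eqref{eq:extension} shows that $U_t<0$ for $t>0$ and $U_{tt}<0$ for $t=0$. At $t=0$ the equation reads $\Delta_xU=-(1+a)U_{tt}$. This proves \eqref{eq:signs}, which excludes local maxima and so gives $U<1$.
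\end{proof}

By Lemma~\ref{lem:max}(a), the function $U_{K,D}$ increases with both $K$ and $D$, and $U_{rK,rD}(X)=U_{K,D}(X/r)$.

\section{\bf Minkowski addition of extended potentials}\label{sec:convolution}

Let $K_j\subset D_j$ be thick sets in convex domains, $j=1,\dots,m$. Put $K=\sum K_j$ and $D=\sum D_j$. The set $K$ is thick, because each of its points lies in a translate of $K_1$ contained in $K$. Write $U_j=U_{K_j,D_j}$ and define
\begin{equation}\label{eq:V}
 V(X)=\max\Bigl\{\min_jU_j(X_j):X_1+\dots+X_m=X\Bigr\}.
\end{equation}
The maximum exists since positive superlevel sets of $U_j$ are compact.

\begin{proposition}[Convolution inequality]\label{prop:conv}
The function $V$ is continuous on $\R^{n+1}$ and $\La$-subharmonic in $(D\times\R)\setminus\widehat K$, and $V\le U_{K,D}$.
\end{proposition}

Take $m=2$ and the summands $(\mu K,\mu D)$ and $((1-\mu)K,(1-\mu)D)$, where $0<\mu<1$. The proposition then shows that
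\begin{equation}\label{eq:quasi}
 \text{if $K$ is a convex body, then every set $\{U_K\ge c\}$ is convex.}
\end{equation}
Steps 1--3 below adapt \cite[Section 4]{CL26}.

\subsection*{Step 1 --- optimal points}

The $U_j$ are uniformly continuous, and hence so is $V$. It is even in $t$, and
\[
 \{V\ge c\}=\sum_j\{U_j\ge c\},\qquad c>0 .
\]
In particular $V$ tends to zero at infinity, is positive exactly on $D\times\R$, and equals $1$ exactly on $\widehat K$.

Fix $X=(x,t)$ with $c=V(X)\in(0,1)$, and optimal points $X_j=(x_j,t_j)$. Call $E\in\R^{n+1}$ an \emph{ascent direction} for $U_j$ if $U_j(X_j+\varepsilon E)>U_j(X_j)$ for all small $\varepsilon>0$. By \eqref{eq:signs}, such directions exist whenever $0<U_j(X_j)<1$.

Suppose $U_k(X_k)>c$ for some $k$. Move every $X_j$ with $U_j(X_j)=c$ slightly in an ascent direction, and restore the sum by moving $X_k$. This raises the minimum, which is impossible. Thus $U_j(X_j)=c$ for all $j$.

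If $t=0$, the points $(x_j,0)$ are also optimal. Raising only the first of them gives $V(x,t')\ge c-Ct'^2$ for small $t'$. This proves condition (ii).

Now let $t>0$. Some $t_k$ is positive, and so $\grad U_k(X_k)\ne0$. Suppose that some $\grad U_i(X_i)$ is not a positive multiple of this vector. Then $U_i$ has an ascent direction $E$ with $\grad U_k(X_k)\cdot E<0$. This is clear if $\grad U_i(X_i)\ne0$. Otherwise $t_i=0$, and by \eqref{eq:signs} the directions in which $D^2U_i(X_i)$ is positive form a nonempty open symmetric set, from which we choose $E$.

Move $X_i$ by $\varepsilon E$, move each $X_j$ with $j\ne i,k$ by $\varepsilon^2$ times an ascent direction, and restore the sum with $X_k$. All the values increase when $\varepsilon$ is small, a contradiction. Therefore
\begin{equation}\label{eq:aligned}
 \grad U_j(X_j)=-\Xi/\rho_j,\qquad \rho_j>0,
\end{equation}
for a common unit vector $\Xi$. By \eqref{eq:signs}, its last component $\Xi_{n+1}$ is positive, and so is every $t_j$.

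\subsection*{Step 2 --- comparison of Hessians}

Still assuming $t>0$, let $\phi$ be a $C^2$ function touching $V$ from above at $X$. Put $\rho=\sum\rho_j$ and $\kappa_j=\rho_j/\rho$. Given $E\in\R^{n+1}$, choose any vectors $E_j$ with
\[
 \sum_jE_j=E,\qquad E_j\cdot\Xi=\kappa_j\,E\cdot\Xi .
\]
Along the curves
\[
 X_j(\varepsilon)=X_j+\varepsilon E_j+\tfrac12\varepsilon^2\rho_j\,D^2U_j[E_j,E_j]\,\Xi,
\]
every $U_j$ equals $c-\varepsilon E\cdot\Xi/\rho+o(\varepsilon^2)$. Hence
\[
 \phi\Bigl(\sum_jX_j(\varepsilon)\Bigr)\ge c-\varepsilon E\cdot\Xi/\rho+o(\varepsilon^2)
\]
for both signs of $\varepsilon$. The first order terms give $\grad\phi(X)=-\Xi/\rho$. The second order terms then give
\begin{equation}\label{eq:hessian}
 D^2\phi[E,E]\ge\sum_j\kappa_j\,D^2U_j[E_j,E_j].
\end{equation}
The choice $E_j=\kappa_jE$ yields $D^2\phi\ge\sum\kappa_j^3D^2U_j$.

\subsection*{Step 3 --- the drift}

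The equation for $U_j$ says that $\Delta U_j(X_j)=a\,\Xi_{n+1}/(t_j\rho_j)$. Taking traces, we obtain
\begin{equation}\label{eq:drift}
 \La\phi(X)\ge\frac{a\,\Xi_{n+1}}\rho\Bigl(\sum_j\frac{\kappa_j^2}{t_j}-\frac1t\Bigr)\ge0,
\end{equation}
since $a\ge0$ and $(\sum t_j)(\sum\kappa_j^2/t_j)\ge(\sum\kappa_j)^2=1$. This proves condition (i) for $t>0$, and by evenness for $t<0$. Lemma~\ref{lem:max}(a), applied to $V-U_{K,D}$, completes the proof of Proposition~\ref{prop:conv}.

\subsection*{Where is \texorpdfstring{$s\le1/2$}{s <= 1/2} needed?}

The restriction is essential only in \eqref{eq:drift}. For $s>1/2$ the coefficient $a$ is negative, and Cauchy--Schwarz works in the wrong direction.

\section{\bf Proof of Theorems~\ref{thm:existence}(a),(b) and~\ref{thm:gap} --- the largest solution}\label{sec:existence}

A \emph{supporting pair} of $K$ is a point $z\in K$ together with a unit vector $\nu$ such that $\widehat K\subset S_{z,\nu}$. Put
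\[
 g_K(z,\nu)=\limsup_{r\downarrow0}r^{-s}W_K(z+r\nu).
\]
Call a thick set $K\subset D$ \emph{$\lambda$-admissible} if $g_K\le\lambda$ at all its supporting pairs. Every solution with slope $\lambda$ is $\lambda$-admissible. Define
\[
 \Lambda(D)=\inf\{\lambda>0:\text{$D$ contains a $\lambda$-admissible set}\}.
\]
Enlarging $D$ preserves admissibility, and so can only decrease $\Lambda$.

\subsection*{Step 1 --- sums and convex hulls}

\begin{lemma}[Operations on admissible sets]\label{lem:operations}
\textup{(a)} If $K_j$ is $\lambda_j$-admissible in $D_j$, then $\sum K_j$ is $\lambda$-admissible in $\sum D_j$, where $\lambda^{-1/s}=\sum\lambda_j^{-1/s}$.

\textup{(b)} The convex hull of a finite union of $\lambda$-admissible sets in $D$ is $\lambda$-admissible.
\end{lemma}

\begin{proof}
(a) A supporting pair $(z,\nu)$ of the sum has $z=\sum z_j$, where $(z_j,\nu)$ supports $K_j$. The numbers $r_j=r(\lambda/\lambda_j)^{1/s}$ add up to $r$. Hence
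\begin{equation}\label{eq:slopeV}
 1-V(z+r\nu)\le\max_j\bigl(1-U_j(z_j+r_j\nu)\bigr)\le(\lambda+o(1))\,r^s .
\end{equation}
Now apply Proposition~\ref{prop:conv}.

(b) The union $K$ is $\lambda$-admissible by monotonicity, because each of its supporting pairs supports one of the sets. Let $(z,\nu)$ support $\conv K$. Write $z=\sum\mu_jz_j$ with $z_j\in K$, $\mu_j>0$ and $\sum\mu_j=1$. The set $\mu_jK$ is $\mu_j^{-s}\lambda$-admissible in $\mu_jD$. By (a), $\sum\mu_jK$ is $\lambda$-admissible in $D$. This sum lies in $\conv K$ and is supported by $(z,\nu)$, and so monotonicity finishes the proof.
\end{proof}

\subsection*{Step 2 --- blow-up at a convex edge}

Let $K\subset D$ be a convex body with supporting pair $(z,\nu)$. For small $r$ put
\[
 \gamma_r=\inf_{B_r(z)\setminus S_{z,\nu}}\frac{W_K}{h_{z,\nu}} .
\]
This quantity increases as $r\downarrow0$.

\begin{lemma}[Existence of the slope]\label{lem:slope}
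We have $g_K(z,\nu)=\lim_{r\downarrow0}\gamma_r>0$. If this number $g$ is finite, then
\begin{equation}\label{eq:blowup}
 r^{-s}W_K(z+rX)\to g\,h_{0,\nu}(X)
\end{equation}
locally uniformly on $\R^{n+1}$, and $\nu$ is the only outer normal of $K$ at $z$.
\end{lemma}

\begin{proof}
Take $z=0$ and write $h=h_{0,\nu}$, $W^r(X)=r^{-s}W_K(rX)$ and $\gamma=\lim\gamma_r$. Lemma~\ref{lem:max}(b) gives $\gamma>0$. Clearly $g_K(z,\nu)\ge\gamma$, and so we may assume $\gamma<\infty$.

Fix $N\ge2$. For small $r$, the function $v_r=W^r-\gamma_{Nr}h$ is nonnegative in $B_N$ and $\La$-harmonic there off $S_{0,\nu}$. Let $m_r$ be its minimum on the ends of $Q$. Lemma~\ref{lem:max}(b) gives $\gamma_{\eta r}\ge\gamma_{Nr}+m_r/16$, and so $m_r\to0$. By Harnack's inequality, $v_r\to0$ at every point of $B_N$ with $t\ne0$. Thus $W^r\to\gamma h$ pointwise off the plane $t=0$.

Every point is interior to arbitrarily small simplices with vertices off that plane. By \eqref{eq:quasi}, the maximum of $W^r$ on a simplex occurs at a vertex. Since $h$ is continuous, compactness gives $W^r\le\gamma h+o(1)$ uniformly on $B_N$. Together with $v_r\ge0$, this proves \eqref{eq:blowup} with $g=\gamma$.

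If $\nu'$ is also an outer normal at $z$, then $W_K\ge\gamma'h_{0,\nu'}$ near $z$ for some $\gamma'>0$. Hence $g\,h_{0,\nu}\ge\gamma'h_{0,\nu'}$ everywhere. Comparing zero sets gives $\nu'=\nu$.
\end{proof}

\subsection*{Step 3 --- distance to the wall}

Let $K$ be $\lambda$-admissible, and let $\delta=\dist(K,\partial D)$ be attained between $z\in K$ and $z+\delta\nu\in\partial D$. The open ball of radius $\delta$ about $z$ lies in $D$, and so $D\subset\{(x-z)\cdot\nu<\delta\}$. It follows that $(z,\nu)$ supports $K$. Lemma~\ref{lem:max}(a) on $(D\times\R)\setminus S_{z,\nu}$ gives $W_K\ge\Phi$. Comparing slopes, we find
\begin{equation}\label{eq:gap}
 \dist(K,\partial D)\ge(c_s/\lambda)^{1/s}.
\end{equation}
In particular $\Lambda(D)>0$.

For the opposite estimate, choose an open ball $B\subset D$ whose boundary meets $\partial D$. Say it has center $0$ and radius $R$, and let $K=\{|x|\le R-\delta\}$. Use the wall barrier with $y=R-|x|$, so that $\Phi$ increases with $r=|x|$. If $n\ge3$, then
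\[
 \La(r^{2-n}\Phi)=(3-n)\,r^{1-n}\,\Phi_r\le0 .
\]
The function $(R/r)^{n-2}\Phi$ equals $1$ on $\partial B\times\R$. It tends to infinity at each point of the axis $r=0$ except the origin, where $U_{K,B}=1$. Lemma~\ref{lem:max}(a) therefore gives $1-U_{K,B}\le(R/r)^{n-2}\Phi$.

If $n=2$, consider the function $1-U_{K,B}$ for the same radii in dimension $3$. It increases with $r$ by \eqref{eq:quasi}. As a function of $(r,t)$ it is thus $\La$-superharmonic in dimension $2$, and so dominates the planar function.

In every dimension, then, $K$ is admissible in $B$, and hence in $D$, with slope
\begin{equation}\label{eq:ball}
 \Bigl(\frac R{R-\delta}\Bigr)^{\max\{n-2,\,1\}}c_s\,\delta^{-s}.
\end{equation}
In particular $\Lambda(D)<\infty$.

\subsection*{Step 4 --- compactness}

\begin{lemma}[Limits of admissible bodies]\label{lem:compact}
Let $K_k$ be $\lambda_k$-admissible convex bodies in $D$, with $\lambda_k\to\lambda<\infty$. Then a subsequence converges in Hausdorff distance to a $\lambda$-admissible convex body in $D$.
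\end{lemma}

\begin{proof}
By \eqref{eq:gap}, all the $K_k$ lie in one convex body $K^*\subset D$. By Blaschke's selection theorem we may assume $K_k\to K\subset K^*$.

\emph{The limit has interior.} Choose $R$ with $U_{K^*}\le1/2$ for $|t|\ge R$. Suppose $K_k$ has width $2\ell$ in some direction, and choose coordinates with $K_k\subset\{|x_1|\le\ell\}$. On $\overline D\times[-R,R]$ we have $\ell\sinh\alpha\le\diam D+R$. Hence the strip barrier satisfies $\Theta\le M_\ell:=C\log(2+1/\ell)$ there, with $C$ independent of $k$. The maximum principle gives $W_{K_k}\ge\Theta/(2M_\ell)$, and so
\[
 \lambda_k\ge\frac{(2/\ell)^s}{4sM_\ell}.
\]
Thus the widths of the $K_k$ are bounded below, and $K$ is a convex body.

\emph{The potentials converge.} Put the origin in the interior of $K$. Given $0<\theta<1$, we have $\theta K\subset K_k\subset\theta^{-1}K$ for large $k$. Scaling and monotonicity give
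\[
 U_K(X/\theta)\le U_{K_k}(X)\le U_K(\theta X).
\]
Hence $U_{K_k}\to U_K$ uniformly.

\emph{The limit is admissible.} Let $(z,\nu)$ support $K$. Projecting $z+\nu$ onto $K_k$ gives supporting pairs $(z_k,\nu_k)\to(z,\nu)$. Let $\gamma<g_K(z,\nu)$. By Lemma~\ref{lem:slope}, $W_K\ge\gamma h_{z,\nu}$ on some closed ball $\overline{B_r(z)}\subset D\times\R$. Therefore
\[
 W_{K_k}\ge\gamma h_{z_k,\nu_k}-\varepsilon_k\quad\text{on }\partial B_r(z),\qquad\varepsilon_k\downarrow0 .
\]
Let $C_k\subset\R^n$ be the closed ball of radius $r/4$ with outer normal $\nu_k$ at $z_k$. For large $k$ we have $\Psi_{C_k}\ge m>0$ on $\partial B_r(z)$, with $m$ independent of $k$. The maximum principle on $B_r(z)\setminus S_{z_k,\nu_k}$ gives
\[
 W_{K_k}\ge\gamma h_{z_k,\nu_k}-(\varepsilon_k/m)\Psi_{C_k}.
\]
Hence $\lambda_k\ge\gamma-\varepsilon_k/m$, and so $\lambda\ge\gamma$.
\end{proof}

Lemmas~\ref{lem:operations}(b) and~\ref{lem:compact} show that a $\lambda$-admissible convex body exists whenever $\lambda\ge\Lambda(D)$, and that one of them, $K_\lambda$, has maximal volume. By Lemma~\ref{lem:operations}(b) it contains every $\lambda$-admissible set.

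By Lemma~\ref{lem:slope}, $K_\lambda$ has a unique normal at each boundary point, and so its boundary is $C^1$ \cite[Theorem 2.2.4]{S14}. The same lemma shows that the limit in \eqref{eq:bernoulli} exists at every boundary point.

\subsection*{Step 5 --- the slope equals \texorpdfstring{$\lambda$}{lambda} everywhere}

Write $K=K_\lambda$. Suppose its slope is $g<\lambda$ at some boundary point, which we take to be $0$, with normal $e_n$. We will attach a small cap to $K$ without losing admissibility.

Choose $m>0$ such that $\Psi_{C'}\ge m$ on $\partial B_1$ for all closed balls $C'\subset\{|x|\le3/4\}$ of radius $1/8$. Choose $\varepsilon>0$ with $g+\varepsilon/m\le\lambda$. Let $C\subset\R^n$ be the closed ball of radius $R$ with outer normal $e_n$ at the point $R^{-2}e_n$. Fix $R$ so large that
\[
 g\,h_{0,e_n}\le g\Psi_C+\varepsilon/2\quad\text{on }\partial B_1
\]
and the compact set $A=\{x\in C:1/2\le|x|\le1\}$ lies in $\{x_n<0\}$. The latter is possible because points of $C$ with $x_n\ge0$ have $|x|=O(R^{-1/2})$.

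Since $e_n$ is the only normal at $0$, we have $rA\subset K$ for small $r$. By \eqref{eq:blowup} we may fix such an $r$ for which also $\overline{B_r}\subset D\times\R$ and
\begin{equation}\label{eq:sphere}
 r^{-s}W_K(rX)\le g\Psi_C(X)+\varepsilon\qquad\text{on }\partial B_1 .
\end{equation}
Put
\[
 K'=K\cup r\{x\in C:|x|\le1\}.
\]
This is a thick subset of $D$, and it is not contained in $K$.

Let $(z,\nu)$ support $K'$. If $z\in K$, then $g_{K'}(z,\nu)\le\lambda$ by monotonicity. Otherwise $|z/r|<1/2$, the point $z/r$ lies on $\partial C$, and $\nu$ is the normal of $C$ there. Let $C'\subset C$ be the ball of radius $1/8$ tangent at $z/r$. We claim that
\[
 r^{-s}W_{K'}(rX)\le g\Psi_C(X)+(\varepsilon/m)\Psi_{C'}(X)\qquad\text{in }B_1 .
\]
This holds on $\partial B_1$ by \eqref{eq:sphere}, since $W_{K'}\le W_K$. It holds on $r^{-1}\widehat{K'}$, where the left side vanishes. In the rest of $B_1$ both sides are $\La$-harmonic, and so the claim follows. Hence $g_{K'}(z,\nu)\le g+\varepsilon/m\le\lambda$.

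Thus $K'$ is $\lambda$-admissible, which is impossible since $K'\not\subset K_\lambda$. Therefore $K_\lambda$ is a solution. As all solutions are admissible, Theorem~\ref{thm:existence}(a),(b) is proved.

\subsection*{Proof of Theorem~\ref{thm:gap}}

The lower bound is \eqref{eq:gap}. Given $\varepsilon>0$, take $\delta=(1+\varepsilon)(c_s/\lambda)^{1/s}$. For large $\lambda$ the quantity \eqref{eq:ball} is at most $\lambda$, and so $K_\lambda$ contains the ball of radius $R-\delta$ from Step~3. Because $\partial B$ meets $\partial D$, we conclude that $\dist(K_\lambda,\partial D)\le\delta$.

\section{\bf Proof of Theorems~\ref{thm:BM} and~\ref{thm:existence}(c) --- equality and uniqueness}\label{sec:equality}

Let $K_j$ be any $\Lambda(D_j)$-admissible convex bodies in $D_j$, $j=0,1$. Lemma~\ref{lem:operations}(a) gives inequality \eqref{eq:BM}. For homothetic domains, equality follows by scaling. We now assume equality and prove that
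\begin{equation}\label{eq:homothety}
 D_1=cD_0+b\quad\text{and}\quad K_1=cK_0+b\qquad\text{for some }c>0,\ b\in\R^n .
\end{equation}
Deriving homothety from equality in the Hessian comparison follows \cite{CS03} and \cite[Section 5]{CL26}.

Write $K=K_0+K_1$, $D=D_0+D_1$ and $\lambda=\Lambda(D)$, and let $V$ be the convolution \eqref{eq:V} of $U_0$ and $U_1$.

\subsection*{Step 1 --- the convolution is the potential}

The function $v=U_K-V$ is nonnegative, and $\La$-superharmonic in $(D\times\R)\setminus\widehat K$. Suppose $v\not\equiv0$. Then $v>0$ in $D\times(0,\infty)$ by the strong maximum principle.

Fix $r<\dist(K,\partial D)$. By compactness, $v$ has a positive lower bound on the ends of all the cylinders $z+rQ$ with $z\in K$. Lemma~\ref{lem:max}(b) gives $\varepsilon>0$ such that $v\ge\varepsilon h_{z,\nu}$ near $z$, for every supporting pair $(z,\nu)$ of $K$. Since $W_K=(1-V)-v$, estimate \eqref{eq:slopeV} shows that $K$ is $(\lambda-\varepsilon)$-admissible. This contradicts $\lambda=\Lambda(D)$. Hence $V=U_K$.

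\subsection*{Step 2 --- equality of Hessians}

Let $X_0,X_1$ be optimal for a point of $D\times(0,\infty)$. We may take $\phi=U_K$ in Section~\ref{sec:convolution}. Since $\La U_K=0$, equality holds throughout \eqref{eq:drift}. The positive semidefinite matrix $D^2U_K-\sum\kappa_j^3D^2U_j$ therefore has trace zero, and so vanishes.

For $T\perp\Xi$ and $\theta\in\R$, use \eqref{eq:hessian} with $E_0=\kappa_0E+\theta T$ and $E_1=\kappa_1E-\theta T$. Equality holds at $\theta=0$, and so the $\theta$-derivative vanishes there:
\begin{equation}\label{eq:mixed}
 \rho_0^2\,D^2U_0[E,T]=\rho_1^2\,D^2U_1[E,T]\qquad\text{for all }E\text{ and all }T\perp\Xi .
\end{equation}
On $D_j\times(0,\infty)$ define
\[
 N_j=-\grad U_j/|\grad U_j|,\qquad F_j=(U_j,N_j)\in\R\times\mathbb S^n .
\]
Then $T\cdot DN_j\,E=-\rho_jD^2U_j[E,T]$. Hence \eqref{eq:aligned} and \eqref{eq:mixed} say that
\begin{equation}\label{eq:DF}
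 F_0(X_0)=F_1(X_1),\qquad \rho_0\,DF_0(X_0)=\rho_1\,DF_1(X_1).
\end{equation}

\subsection*{Step 3 --- a local homothety}

Suppose $X_j$ maximizes one and the same nonzero linear functional on $\{U_j\ge\theta\}$, for $j=0,1$, where $0<\theta<1$. Then $X_0+X_1$ lies on the boundary of $\{V\ge\theta\}$. Hence $V(X_0+X_1)=\theta$ and the pair is optimal. By \eqref{eq:quasi}, this applies to every pair with $F_0(X_0)=F_1(X_1)$.

Let $X_0$ be a point of $\{U_0\ge1/2\}$ farthest from $(0,-R)$. For large $R$ it has positive height. The level surface has positive curvatures at $X_0$, being touched there by an enclosing sphere. Thus $DF_0(X_0)$ is invertible.

Let $X_1$ maximize $X\mapsto N_0(X_0)\cdot X$ on $\{U_1\ge1/2\}$. Its height is nonnegative by symmetry. The pair is optimal and its sum has positive height, and so \eqref{eq:DF} holds. In particular $DF_1(X_1)$ is invertible.

Near $X_0$ define $H=F_1^{-1}\circ F_0$. Each pair $(Y,H(Y))$ is optimal, and so by \eqref{eq:DF} the matrix $DH(Y)$ is a positive multiple of the identity. Each component of $H$ therefore depends only on its own variable, and the common value of their derivatives is constant. Thus
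\[
 H(x,t)=(cx+b,\ ct+\tau),\qquad c>0,
\]
and $U_0=U_1\circ H$ near $X_0$.

\subsection*{Step 4 --- recovering the domains}

Put $D_1'=(D_1-b)/c$ and $t_*=\max\{0,-\tau/c\}$. Both $U_0$ and $U_1\circ H$ are real analytic on the convex set $(D_0\cap D_1')\times(t_*,\infty)$. Hence they agree on its closure.

Above a boundary point of $D_0\cap D_1'$, one of the two functions vanishes, and so both do. That point therefore belongs to neither $D_0$ nor $D_1'$. By connectedness, $D_0=D_1'$.

One of the heights $t_*$ and $ct_*+\tau$ is zero. The corresponding potential attains the value $1$ at that height, and hence so does the other potential. Thus both heights vanish and $\tau=0$. Comparing the sets on which the potentials equal $1$ gives $K_1=cK_0+b$. This proves \eqref{eq:homothety} and Theorem~\ref{thm:BM}.

\subsection*{Proof of Theorem~\ref{thm:existence}(c)}

Let $K$ be a solution with $\lambda=\Lambda(D)$. Equality holds in \eqref{eq:BM} for $D_0=D_1=D$. Apply \eqref{eq:homothety} with $K_0=\conv K$ and $K_1=K_\lambda$. As $D$ is bounded, $c=1$ and $b=0$. Hence $\conv K=K_\lambda$.

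If $K\ne K_\lambda$, then $U_{K_\lambda}-U_K$ is nonnegative, not identically zero, and $\La$-harmonic in $(D\times\R)\setminus\widehat{K_\lambda}$. As in Step~1, it dominates a positive multiple of $h_{z,\nu}$ near $z$, for a supporting pair $(z,\nu)$ of $K$. The slope of $K_\lambda$ at $z$ is then less than $\lambda$, a contradiction.

\subsection*{Proof of Corollary~\ref{cor:width}}

Let $B$ be a ball with the same mean width as $D$. Hadwiger's theorem \cite[Theorem 3.3.5]{S14} provides Minkowski averages $D_k$ of rotated copies of $D$ that converge to a ball, which must be a translate of $B$. Theorem~\ref{thm:BM} gives $\Lambda(D_k)\le\Lambda(D)$. Given $\varepsilon>0$, the domain $D_k$ fits in a translate of $(1+\varepsilon)B$ for large $k$. Hence $(1+\varepsilon)^{-s}\Lambda(B)\le\Lambda(D)$, and so $\Lambda(B)\le\Lambda(D)$.

Suppose equality holds, and let $P$ be an orthogonal map. The domain $(D+PD)/2$ has the same mean width as $D$, and so
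\[
 \Lambda(B)\le\Lambda\bigl((D+PD)/2\bigr)\le\Lambda(D)=\Lambda(B).
\]
By Theorem~\ref{thm:BM}, $PD$ is homothetic to $D$, and hence is a translate of $D$. With the centroid of $D$ at the origin, we get $PD=D$ for every $P$. Thus $D$ is a ball.

\end{document}
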